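\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\st{\operatorname{st}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\Q{\mathbf{Q}}
\def\E{\mathbf{E}}
\def\T{\mathbf{T}}
\def\sN{{}^*\mathbf{N}}
\def\sZ{{}^*\mathbf{Z}}
\def\sR{{}^*\mathbf{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\newcommand{\md}[1]{\ (\operatorname{mod}\, #1)}
\numberwithin{equation}{section}

\begin{document}

\title{Monochromatic solutions to $x+y=z^w$}
\author{Claude}
\date{Autonomous unpublished manuscript}

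\begin{abstract}
We prove that the equation $x+y=z^w$ is partition regular: whenever $\N$ is finitely coloured, it has infinitely many solutions in distinct integers $x,y,z,w>1$ of one colour. We also determine what happens when the exponent is bounded and uncoloured. Every $r$-colouring has infinitely many monochromatic triples with $x+y\in\{z^2,z^3,\dots,z^n\}$ if and only if $n\geq 2^{r-1}$.
\end{abstract}
\maketitle

\section{Introduction}

Schur's theorem says that any finite colouring of $\N$ contains a monochromatic solution to $x+y=z$. Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs} asked whether this remains true for $x+y=zw$, and Bergelson \cite{ber10} and Hindman \cite{hin} showed that it does. Much more is now known about sums and products \cite{mor,oai}.

Powers behave differently. The equation $x+y=z^2$ is not partition regular \cite{cgs}. Green and Lindqvist \cite{gl} proved that three colours are enough to avoid all its nontrivial solutions, and that two colours always leave infinitely many. Their theorem has since been given a short proof \cite{pach} and extended to $x+y=p(z)$ \cite{lps,klp}. No fixed nonlinear polynomial $p$ survives three colours. Our main result is that partition regularity returns when the exponent is one of the variables.

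\begin{theorem}\label{main}
Every finite colouring of $\N$ has infinitely many monochromatic solutions to $x+y=z^w$ in which $x,y,z,w$ are distinct and greater than $1$.
\end{theorem}

The Ramsey theory of exponentiation was developed by Sahasrabudhe \cite{sah,sah2}, who proved that $\{z,w,z^w\}$ is partition regular and that such patterns may be combined with products. He also showed that they cannot be combined with sums: there is a finite colouring in which no class contains both a triple $x,y,x+y$ and a triple $z,w,z^w$ \cite[Theorem 6]{sah}. Thus in Theorem \ref{main} one cannot ask that the common value of the two sides have the colour of the variables.

We in fact prove something more general. Call a linear form \emph{monic} if it has the shape
\[ L(x,y_1,\dots,y_\ell)=x+b_1y_1+\dots+b_\ell y_\ell,\]
where $\ell\geq1$ and the $b_j$ are nonzero integers.

\begin{theorem}\label{general}
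Let $L$ be monic. Every finite colouring of $\N$ has a class $A$ with the following property. For any $v_1,\dots,v_s\in\N$ there are $w_1,\dots,w_s\in A\setminus\{1\}$ and infinitely many $z\in A$ such that each of the numbers
\[ z^{\prod_{j\in I}w_j^{v_j}},\qquad \emptyset\neq I\subset\{1,\dots,s\},\]
is a value of $L$ at distinct elements of $A$, all larger than $z$.
\end{theorem}

Theorem \ref{main} is the case $L=x+y$, $s=v_1=1$. Other consequences are the partition regularity of $x-2y=z^w$ and of $x_1+\dots+x_n=z^{uv}$ for $n\geq2$. On taking $v_1$ to be a tower of elements of $A$, we may also replace $z^w$ by an exponential tower of any height.

The proof rests on a transference principle, which turns a colouring of the integers into a colouring of exponents. The next statement is its simplest expression. For $D\subset\{2,3,\dots\}$, let $\Gamma_D$ be the graph on $\N$ in which $k$ is joined to $kw$ for all $w\in D$.

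\begin{theorem}\label{graph}
Let $L$ be monic, and suppose that $\Gamma_D$ has chromatic number greater than $r$. Then for every $r$-colouring of $\N$ there is some $w\in D$ such that $L(x,y_1,\dots,y_\ell)=z^w$ has infinitely many solutions with $x,y_1,\dots,y_\ell,z$ of one colour.
\end{theorem}

For $D=\{2,4,\dots,2^{r-1}\}$ the chromatic number is $r$, so Theorem \ref{graph} handles $r-1$ colours. When $L=x+y$ we can handle one colour more, and this gives an exact threshold.

\begin{theorem}\label{sharp}
Let $r,n\geq2$. If $n<2^{r-1}$, there is an $r$-colouring of $\N$ with only finitely many monochromatic triples $x,y,z$ such that $x+y\in\{z^2,z^3,\dots,z^n\}$. If $n\geq2^{r-1}$, every $r$-colouring has infinitely many, and the exponents $2,4,\dots,2^{r-1}$ suffice.
\end{theorem}

The case $n=2$ is the dichotomy between two and three colours found in \cite{gl}.

Here is a sketch of the argument. We first show that almost every integer $n$ which is close to $0$, in a suitable Bohr topology, is a sum of two integers having the same colour as $n$. This is a relative of Bergelson's density version of Schur's theorem \cite{ber86}. If $x+y=z^w$ has no large solutions in colour $i$, then almost every such $n$ of colour $i$ satisfies
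\begin{equation}\label{idea} n\in A_i+A_i,\qquad n^w\notin A_i+A_i.\end{equation}
The colour of a typical integer tells us nothing about the colour of a perfect power. However, a robust form of \eqref{idea} can be expressed using convolutions alone, and inside a well-chosen progression convolutions cannot distinguish $k$th powers from other integers. So for a typical $z$ each power $z^k$ satisfies \eqref{idea} for some $i$, and we give the exponent $k$ that colour. Then $k$ and $kw$ cannot both receive colour $i$. This is carried out in Sections \ref{sec4}--\ref{sec6}.

To give $w$ the right colour too, we must arrange that a dense set of exponents receives a colour whose class is a set of multiplicative recurrence. We do this in Section \ref{sec7}, using the theory of multiplicative functions. Finally, in Section \ref{sec8} we show that an $r$-colouring which avoids the exponents $2,4,\dots,2^{r-1}$ would be constant on the large multiples of some integer.

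We work in an ultrapower and obtain no bounds in Theorem \ref{main}. The method also needs two variables which occur linearly, so it says nothing about homogeneous equations such as $x^2+y^2=2z^2$.

\emph{Notation.} We put $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to the nearest integer. The symbol $\E$ denotes an average or a conditional expectation. For finitely supported functions on $\Z$ we set $\widehat f(\theta)=\sum_nf(n)e(-\theta n)$ and $f*g(n)=\sum_yf(y)g(n-y)$. The classes of the colouring under discussion are $A_1,\dots,A_r$, and $c(n)$ is the colour of $n$.

\section{An $r$-colouring}\label{sec2}

We begin with the first assertion of Theorem \ref{sharp}. As in \cite{gl}, the colour of an integer will depend only on its size. Let $2\leq n<2^{r-1}$, so that $r\geq3$. The logarithms of the primes are linearly independent over $\Q$. By Kronecker's theorem there is therefore a real $\tau$ such that $\tau\log p$ is as close as we like to $1/(r-1)$ modulo $1$, for all primes $p\leq n$. An integer $2\leq k\leq n$ has between $1$ and $r-2$ prime factors, counted with multiplicity. Hence we may arrange that
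\[ \|\tau\log k\|>1/r\qquad\text{for }2\leq k\leq n.\]
Cut $\T$ into $r$ equal half-open arcs, and colour $x\geq2$ by the arc containing $\tau\log\log x$. Colour $1$ arbitrarily. If $x+y=z^k$ with $x\geq y$, then
\[ \log\log x=\log\log z+\log k+o(1)\]
as $z\to\infty$. So $x$ and $z$ have different colours once $z$ is large.

\section{Results from the literature}\label{sec3}

We use the same form of Weyl's inequality as Green and Lindqvist; see \cite[Proposition 3.1]{gl} or \cite[Lemma 4.4]{gt}.

\begin{proposition}\label{weyl}
Given $j\in\N$ and $\eps>0$ there is $C$ with the following property. If $P$ is a real polynomial of degree $j$ with leading coefficient $\theta$, and if $|\E_{n\in I}e(P(n))|\geq\eps$ for an interval $I\subset\Z$, then $\|q\theta\|\leq C|I|^{-j}$ for some positive integer $q\leq C$.
\end{proposition}

Let $\cM$ be the compact group of completely multiplicative functions from $\N$ to the unit circle. It is the dual of the multiplicative group $\Q_+$. An element of $\cM$ is \emph{aperiodic} if it has mean value zero on every infinite arithmetic progression.

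\begin{proposition}\label{mult}
Let $\chi\in\cM$.
\begin{enumerate}
\item If $\chi$ is aperiodic then, for every $d$,
\[ \sup_{\deg P\leq d}|\E_{n\leq X}\chi(n)e(P(n))|\to0\qquad\text{as }X\to\infty.\]
\item If $\chi$ has finite order and is not aperiodic, then there is a Dirichlet character $\psi$ with $\sum_{p:\,\chi(p)\neq\psi(p)}1/p<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Frantzikinakis and Host \cite[Theorem 2.5]{fh} proved that all Gowers norms of an aperiodic $\chi$ on $[1,X]$ tend to zero. This gives (1), since the $U^{d+1}$-norm controls correlation with polynomial phases of degree $d$.

If $\chi$ is not aperiodic, Hal\'asz's theorem (see \cite[Proposition 2.4]{fh}) provides a Dirichlet character $\psi$ and a real $\tau$ with
\[ \sum_p\frac{1-\Re\chi(p)\overline{\psi(p)}p^{-i\tau}}{p}<\infty.\]
Let $K$ be a common multiple of the orders of $\chi$ and $\psi$. Since $1-\Re\zeta^K\leq K^2(1-\Re\zeta)$ when $|\zeta|=1$, the sum $\sum_p(1-\Re p^{-iK\tau})/p$ converges, and so $\tau=0$. As $\chi\overline\psi$ takes finitely many values, (2) follows.
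\end{proof}

Lastly, we use the basic theory of ultrapowers and Loeb measure, for which \cite{gold} is a reference. Fix a nonprincipal ultrafilter on $\N$, and let $\sN,\sZ,\sR$ be the corresponding ultrapowers. Standard sets and functions, including the colouring, keep their names when extended. We write $\st$ for standard part, $\approx$ for equality up to an infinitesimal, and $O(1)$ for a limited quantity. Besides transfer, overspill and underspill, we often use two facts. An internal set of infinitesimals has infinitesimal supremum, and a Loeb measurable set of finite measure can be approximated from inside by internal sets.

From now on polynomials have coefficients in $\sR$ and standard degree. The exponents $k,w$ are always standard.

\section{Structured functions and powers}\label{sec4}

The aim of this section is to show that convolutions have the same distribution on $k$th powers as on a suitable progression. The choice of progression is a form of the $W$-trick; compare \cite{ks,bp}.

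Fix an unlimited $\omega\in\sN$ and put $W=\omega!$. Call $m\in\sN$ \emph{smooth} if it divides $W^C$ for some standard $C$. Standard integers are smooth, and so are products of two smooth integers. A \emph{class} is a residue class in $\sZ$ to a smooth modulus. A \emph{scale} is an element $X\in\sR$ exceeding every smooth integer. Set
\[ \Omega(X)=\{n\in\sN:0<\st(n/X)<\infty\},\]
and call $t(n)=\st(n/X)$ the \emph{position} of $n$.

If $\cC$ is a class of modulus $m$, we give $\Omega(\cC,X)=\cC\cap\Omega(X)$ the $\sigma$-finite Loeb measure $\mu$ obtained by assigning mass $m/X$ to each point. The words ``almost every'' always refer to the class which has been named. A \emph{cell} is a set $\cC\cap(t_1X,t_2X]$, where $\cC$ is a class and $0<t_1<t_2$ are standard.

\begin{definition}
A polynomial $P(n)=\sum_j\theta_jn^j$ is \emph{tame} at scale $X$ if for each $j\geq1$ we have $\theta_j=b/m+O(X^{-j})$ with $b\in\sZ$ and $m$ smooth. Otherwise it is \emph{wild}.
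\end{definition}

\begin{lemma}\label{wild}
If $P$ is wild at scale $X$, then $\E_{n\in Y}e(P(n))\approx0$ for every cell $Y$ at that scale.
\end{lemma}
\begin{proof}
Let $j$ be the largest index at which the condition for tameness fails, and let $\eps>0$ be standard. Split $Y$ into cells of a common smooth modulus $m$, using finitely many intervals, so that $e(\sum_{i>j}\theta_in^i)$ varies by at most $\eps$ on each. Suppose that $e(\sum_{i\leq j}\theta_in^i)$ had average at least $\eps$ in absolute value on one of them. Parametrising that cell and applying Proposition \ref{weyl}, we would get $\|qm^j\theta_j\|=O((m/X)^j)$ with $q$ standard. Then $\theta_j=b/(qm^j)+O(X^{-j})$, contrary to the choice of $j$. So the average over $Y$ is at most $2\eps$.
\end{proof}

\begin{lemma}\label{nonempty}
Let $N$ be a scale, let $P_1,\dots,P_d$ be finitely many polynomials without constant term, and let $\eps>0$ be standard. There are a smooth $a_0$ and a standard $t_0>0$ such that the following holds. For every class $\cC$ consisting of multiples of $a_0$ and every open interval $J\subset(0,t_0)$, the set
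\[ \{z\in\Omega(\cC,N):t(z)\in J,\ \st\|P_l(z)\|<\eps\text{ for all }l\}\]
has positive measure.
\end{lemma}
\begin{proof}
The vectors $h\in\Z^d$ for which $\sum h_lP_l$ is tame form a subgroup with torsion-free quotient. After changing basis in $\Z^d$ and decreasing $\eps$, we may suppose that $P_1,\dots,P_{d'}$ are tame and that every nontrivial integer combination of the others is wild. By Lemma \ref{wild} and Weyl's criterion, the others are jointly equidistributed modulo $1$ on every cell.

Let $a_0$ be a smooth common denominator for the rational parts of the coefficients of $P_1,\dots,P_{d'}$. If $a_0\mid z$ and $z\leq N$, then $\|P_l(z)\|=O(z/N)$ for $l\leq d'$. It remains only to take $t_0$ small.
\end{proof}

\begin{definition}
A function $F$ on $\Omega(X)$ is \emph{structured} if there are a smooth $m$ and standard $d,K$ such that on each class modulo $m$ we have
\[ F(n)=\sum_\nu\alpha_\nu e(P_\nu(n)),\qquad \deg P_\nu\leq d,\qquad\sum_\nu|\alpha_\nu|\leq K.\]
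The sum is hyperfinite, and may depend internally on the class. We write $\cB$ for the $\sigma$-algebra on $\Omega(\cC,X)$ generated by $t$ and the standard parts of all structured functions.
\end{definition}

Structured functions form an algebra closed under conjugation. If $F$ is structured at scale $X^k$ and $q\in\N$, then $n\mapsto F(qn^k)$ is structured at scale $X$. Thus the maps $n\mapsto qn^k$ are $\cB$-measurable.

\begin{lemma}\label{conv}
Let $f,g$ be internal functions of size $O(1)$, supported on $|n|=O(X)$. Suppose that $f$ is supported on one class of modulus $m$. Then $\frac mXf*g$ is structured on $\Omega(X)$.
\end{lemma}
\begin{proof}
On a given class modulo $m$ we have $f*g=f*g'$, where $g'$ is the restriction of $g$ to one class. With $M=\lceil X^2\rceil$, Fourier inversion gives
\[ f*g'(n)=\frac1M\sum_{\nu=1}^M\widehat f(\nu/M)\widehat{g'}(\nu/M)e(\nu n/M)\qquad(n\in\Omega(X)).\]
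By Cauchy--Schwarz and Parseval, the coefficients have absolute sum at most $\|f\|_2\|g'\|_2=O(X/m)$.
\end{proof}

Now let $N$ be a scale. If $|a|$ is smooth, put
\[ \cC_k(a)=\{a^k(1+kWu):u\in\sZ\},\qquad\Omega_k(a)=\Omega(\cC_k(a),N^k).\]
Negative values of $a$ will occur only in Section \ref{sec8}. By the binomial theorem, $n\mapsto n^w$ maps $\Omega_k(a)$ into $\Omega_{kw}(a)$.

\begin{proposition}\label{powers}
If $S\subset\Omega_k(a)$ is a null set belonging to $\cB$, then $z^k\notin S$ for almost every $z\in\Omega_1(a)$.
\end{proposition}
\begin{proof}
We show that $z\mapsto z^k$ carries the measure $kt^{k-1}d\mu$ on $\Omega_1(a)$ to a measure which agrees with $\mu$ on $\cB$. By the monotone class theorem it is enough to compare the integrals of $\psi(t)\st F$, where $\psi\in C_c(0,\infty)$ and $F$ is structured.

Write $(1+Wu)^k=1+kWg(u)$. Then $g(u)-u$ is a polynomial whose coefficients are multiples of $W/k$, and hence of every prime $p\leq\omega$. It follows that $(g(u)-g(u'))/(u-u')$ is coprime to $W$, so $g$ permutes the residues modulo any smooth $m'$. Thus $z\mapsto z^k$ matches the $m'$ classes of modulus $m_1=W|a|m'$ in $\cC_1(a)$ bijectively with the $m'$ classes of modulus $m_k=kW|a|^km'$ in $\cC_k(a)$.

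Take $m'$ to be the modulus of $F$ and expand $F$ on each class. It then suffices to prove, for each matched pair $\cC,\cC'$ and each polynomial $P$, that
\begin{equation}\label{match}
\frac{m_1}{N}\sum_{z\in\cC,\,z>0}k\Big(\frac zN\Big)^{k-1}\psi\Big(\frac{z^k}{N^k}\Big)e(P(z^k))\approx\frac{m_k}{N^k}\sum_{n\in\cC',\,n>0}\psi\Big(\frac n{N^k}\Big)e(P(n)).
\end{equation}
Indeed the errors arising from $F$ form an internal set, and so are uniformly infinitesimal.

If $P$ is wild at scale $N^k$, then $P(z^k)$ is wild at scale $N$. Both sides of \eqref{match} are then infinitesimal, by Lemma \ref{wild} and approximation of the weights by step functions. If $P$ is tame, replace $m'$ by a smooth multiple, which splits both sides into averages over smaller matched classes. We may then assume that $e(P(n))=\zeta e(p(n/N^k))$ on $\cC'$, where $\zeta$ is constant and $p$ has limited coefficients. Both sides are now Riemann sums for $\zeta\int\psi(t)e(p(t))\,dt$.
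\end{proof}

\section{Writing most integers as monochromatic sums}\label{sec5}

Fix a monic form $L$. Let $\Sigma_i(X)$ be the set of values of $L$ at distinct elements of $A_i\cap\Omega(X)$. An \emph{$i$-witness} at scale $X$ is a structured function $G\geq0$ such that $\st G(n)>0$ implies $n\in\Sigma_i(X)$.

Consider countable unions of sets $\{n\in\Omega(\cC,X):\st G(n)>0\}$, with $G$ an $i$-witness. Since $\mu$ is $\sigma$-finite, one of these unions contains each of the others up to a null set. Fix such a union and call it $S_i(\cC,X)$. It belongs to $\cB$ and is contained in $\Sigma_i(X)$. We abbreviate $S_i(\cC_k(a),N^k)$ to $S_{i,k}(a)$.

A \emph{neighbourhood} at scale $X$ is a set
\[ U=\{n\in\Omega(X):t(n)<\eps,\ \st\|\theta_ln\|<\eps\text{ for }l=1,\dots,d\},\]
with $d$ and $\eps>0$ standard and $\theta_l\in\sR$. Its intersection with any class belongs to $\cB$. We shall prove the following.

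\begin{proposition}\label{schur}
For each $k$ there are a neighbourhood $U_k$ at scale $N^k$ and a smooth $a_0$ with the following property. For every smooth multiple $a$ of $a_0$, almost every $n\in U_k\cap\Omega_k(a)$ lies in $S_{c(n),k}(a)$.
\end{proposition}

The main ingredient is a recurrence lemma. It is important that it applies to every sufficiently divisible class $\cC'$, however sparse.

\begin{lemma}\label{recur}
Let $B\subset\Omega(\cC,X)$ be internal and of positive measure, and let $b$ be a nonzero standard integer. There are a neighbourhood $U$ and a smooth $Q$ such that, for every class $\cC'$ consisting of multiples of $Q$, almost every $y\in U\cap\Omega(\cC',X)$ satisfies $\mu(B\cap(B+by))>0$.
\end{lemma}
\begin{proof}
By symmetry and dilation we may take $b=1$. Let $m$ be the modulus of $\cC$. As $B$ is internal, $B\subset[1,K_0X]$ for some standard $K_0$. We have
\[ \rho(y):=\frac mX|B\cap(B+y)|=\int e(\theta y)\,d\lambda(\theta),\qquad d\lambda=\frac mX|\widehat{1_B}(\theta)|^2d\theta.\]
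Here $\lambda$ is an internal measure on ${}^*\T$ of limited mass. Write $\lambda_L$ for its Loeb measure.

Let $\Theta_C$ be the set of $\theta\in{}^*\T$ within $C/X$ of a multiple of $W^{-C}$. The increasing union $\Theta=\bigcup_{C\in\N}\Theta_C$ is a subgroup. We have $|\widehat{1_B}|\geq|B|/2$ within distance $1/(10K_0X)$ of each of the $m$ multiples of $1/m$, and therefore $\eta:=\lambda_L(\Theta)>0$.

There are countably many cosets $\theta_l+\Theta$ of positive measure. Choose standard $d,C$ so that the internal set
\[ K=\bigcup_{l\leq d}(\theta_l+\Theta_C)\]
carries all but $\eta/10$ of their total measure. In particular $\lambda_L(K)\geq9\eta/10$. Choose also an internal $K'$ which misses all these cosets and carries all but $\eta/10$ of the remaining measure. Put $Q=W^C$, and let $U$ be a neighbourhood with frequencies $\theta_l$, $l\leq d$, and with $\eps$ small in terms of $C$. If $y\in U$ and $Q\mid y$, then $\Re e(\theta y)\geq1/2$ on $K$. Consequently
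\begin{equation}\label{rho} \st\rho(y)\geq\frac\eta4-\st|\rho'(y)|,\qquad\text{where }\rho'(y)=\int_{K'}e(\theta y)\,d\lambda(\theta).\end{equation}

Let $Y$ be any cell, and let $C'$ be standard and so large that the modulus of $Y$ divides $W^{C'}$. Summing a geometric series, we see that $|\E_{y\in Y}e(\theta y)|\leq C_Y/C'$ for $\theta\notin\Theta_{C'}$, with $C_Y$ standard and independent of $C'$. Hence
\[ \E_{y\in Y}|\rho'(y)|^2\leq\lambda(K')\sup_{\theta\in K'}\lambda(\theta+\Theta_{C'})+\frac{C_Y}{C'}\lambda(K')^2.\]
The supremum is infinitesimal by the choice of $K'$. Letting $C'\to\infty$, we find that $\rho'(y)\approx0$ for almost every $y\in Y$. The lemma now follows from \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schur}]
Put $X=N^k$. Say that the colour $i$ is \emph{persistent} if, for every neighbourhood $U$ and every smooth $Q$, there is a smooth multiple $a$ of $Q$ such that $A_i\cap U\cap\Omega_k(a)$ has positive measure. There are only finitely many colours. We may therefore choose $U_k$ and $a_0$ so that every colour which is not persistent is null in $U_k\cap\Omega_k(a)$ whenever $a_0\mid a$.

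It remains to show that $(A_i\cap\Omega_k(a))\setminus S_{i,k}(a)$ is null when $i$ is persistent. Suppose instead that it contains an internal set $B$ of positive measure. Put $B_0=B$. For $j=1,\dots,\ell$ in turn, Lemma \ref{recur} and persistence give a smooth $a_j$ such that
\begin{equation}\label{step} \mu(B_{j-1}\cap(B_{j-1}+b_jy))>0\end{equation}
for a set of $y\in A_i\cap\Omega_k(a_j)$ of positive measure. If $j<\ell$, fix one such $y=y_j$ and put $B_j=B_{j-1}\cap(B_{j-1}+b_jy_j)$. We may insist that each term of $a,a_1,\dots,a_\ell$ be divisible by twice its predecessor. The corresponding classes $\cC_k(\cdot)$ are then disjoint, since their elements have different $2$-adic valuations.

Let $h=\sum_{j<\ell}b_jy_j$, so that $B_{\ell-1}\subset B\cap(B+h)$. Choose a cell $Y=\cC_k(a_\ell)\cap(t_1X,t_2X]$ in which the $y\in A_i$ satisfying \eqref{step} for $j=\ell$ have positive measure. Define
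\[ G(n)=\E_{y\in Y}1_{A_i}(y)1_B(n-h-b_\ell y).\]
This is structured by Lemma \ref{conv}, and so is an $i$-witness. Moreover
\[ \sum_{n\in B}G(n)\geq\E_{y\in Y}1_{A_i}(y)\,|B_{\ell-1}\cap(B_{\ell-1}+b_\ell y)|,\]
so $\int_B\st G\,d\mu>0$. Since $B$ misses $S_{i,k}(a)$, this contradicts the maximality of that set.
\end{proof}

\section{Colouring the exponents}\label{sec6}

Call a finite set $E\subset\{2,3,\dots\}$ \emph{good for $i$} if there are infinitely many standard $z\in A_i$ such that each $z^w$, $w\in E$, is a value of $L$ at distinct elements of $A_i$ larger than $z$. Define $T_{i,k}(a)$ to be the set of $n\in S_{i,k}(a)$ for which every finite subset of
\[ \{w\geq2:n^w\in S_{i,kw}(a)\}\]
is good for $i$. This is our robust form of \eqref{idea}. It imposes countably many $\cB$-measurable conditions on $n$, so $T_{i,k}(a)\in\cB$.

\begin{lemma}\label{own}
With $U_k$ and $a$ as in Proposition \ref{schur}, almost every $n\in U_k\cap\Omega_k(a)$ lies in $T_{c(n),k}(a)$.
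\end{lemma}
\begin{proof}
Let $n\in A_i\cap S_{i,k}(a)$, and suppose that $n^w\in S_{i,kw}(a)$ for all $w$ in a finite set $E$. Each $n^w$ is then a value of $L$ at distinct elements of $A_i\cap\Omega(N^{kw})$, and these exceed $n$. As $n$ is an unlimited element of $A_i$, transfer shows that $E$ is good for $i$. Now apply Proposition \ref{schur}.
\end{proof}

\begin{proposition}\label{transfer}
Let $N$ be a scale and let $F\subset\N$ be finite. There are a smooth $a_0$ and a standard $t_0>0$ such that the following holds for every smooth multiple $a$ of $a_0$ and every open interval $J\subset(0,t_0)$. For a set of $z\in\Omega_1(a)$ of positive measure, we have $t(z)\in J$ and
\[ z^k\in T_{1,k}(a)\cup\dots\cup T_{r,k}(a)\qquad\text{for all }k\in F.\]
\end{proposition}
\begin{proof}
By Lemma \ref{nonempty}, for suitable $a_0,t_0$ the conditions $t(z)\in J$ and $z^k\in U_k$ ($k\in F$) define a set of positive measure. We may take $a_0$ to be divisible by the integers supplied by Proposition \ref{schur} for $k\in F$. Then $(U_k\cap\Omega_k(a))\setminus\bigcup_iT_{i,k}(a)$ is null by Lemma \ref{own}, and it belongs to $\cB$. By Proposition \ref{powers}, almost no $z$ has its $k$th power there.
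\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
By compactness, some finite $F\subset\N$ spans a subgraph of $\Gamma_D$ which is not $r$-colourable. Take $z$ as in Proposition \ref{transfer}, and give each $k\in F$ a colour $i$ with $z^k\in T_{i,k}(a)$. Some edge $\{k,kw\}$, $w\in D$, is monochromatic, say in colour $i$. Then $z^k\in T_{i,k}(a)$ and $(z^k)^w\in S_{i,kw}(a)$, so $\{w\}$ is good for $i$.
\end{proof}

\section{Proof of the main theorem}\label{sec7}

We now prove Theorem \ref{general}, and with it Theorem \ref{main}. The use of spectral measures on $\cM$ in questions of partition regularity is due to Frantzikinakis and Host \cite{fh}. The removal of unwanted multiplicative functions by averaging a dilation over a F\o lner set follows Frantzikinakis, Klurman and Moreira \cite{fkm}.

Fix a multiplicative F\o lner sequence, that is, finite sets $\Phi_j\subset\N$ with $|q\Phi_j\,\triangle\,\Phi_j|=o(|\Phi_j|)$ for each $q\in\Q_+$. Then $\E_{q\in\Phi_j}\chi(q)\to0$ for each $\chi\in\cM\setminus\{1\}$. A \emph{correlation function} is a function $\phi:\Q_+\to[0,1]$ of the form
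\[ \phi(w)=\int_\cM\chi(w)\,d\sigma(\chi),\]
where $\sigma$ is a positive measure with $\sigma(\{1\})>0$. A product of correlation functions is another. So is $w\mapsto\phi(w^v)$, for any $v\in\N$.

\begin{lemma}\label{corr}
Let $\beta>0$, and suppose that $K_j\subset\Phi_j$ and $|K_j|\geq\beta|\Phi_j|$ for infinitely many $j$. Then along a subsequence of these $j$, the functions $w\mapsto|K_j\cap w^{-1}K_j|/|\Phi_j|$ converge to a correlation function.
\end{lemma}
\begin{proof}
Any pointwise limit $\phi$ is positive definite, so by Bochner's theorem it is represented by a positive measure $\sigma$. For fixed $l$, Cauchy--Schwarz on $\Phi_j$ gives
\[ \E_{q,q'\in\Phi_l}|qK_j\cap q'K_j|=\|\E_{q\in\Phi_l}1_{qK_j}\|_2^2\geq(\beta^2-o(1))|\Phi_j|.\]
Hence $\int|\E_{q\in\Phi_l}\chi(q)|^2d\sigma\geq\beta^2$. Letting $l\to\infty$, we get $\sigma(\{1\})\geq\beta^2$.
\end{proof}

Call the colour $i$ \emph{recurrent} if no correlation function vanishes on all of $A_i\setminus\{1\}$. Multiplying together one function for each of the other colours, we obtain a correlation function $\phi$ such that
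\begin{equation}\label{vanish} \phi(n)=0\quad\text{if }n>1\text{ and }c(n)\text{ is not recurrent}.\end{equation}
Fix this $\phi$ and its measure $\sigma$. Put $\delta=\sigma(\{1\})$ and
\[ \phi_k(n)=\int_{\{\chi:\,\chi^k=1\}}\chi(n)\,d\sigma(\chi).\]

\begin{lemma}\label{mean}
The scale $N$ can be chosen so that, for all $k$ and all smooth $a$, the conditional expectation $\E(\st\phi_k\mid\cB)$ on $\Omega_k(a)$ is a real constant which is at least $\delta$.
\end{lemma}
\begin{proof}
Write $\phi_k=\phi_k'+\phi_k''$, where $\phi_k''$ is the contribution of the aperiodic $\chi$. By Proposition \ref{mult} (1), dominated convergence and transfer, there is $N_0\in\sN$ such that
\begin{equation}\label{ap} \int_{\chi\text{ aperiodic}}\sup_{\deg P\leq\omega}|\E_{n\leq X}\chi(n)e(P(n))|\,d\sigma\leq W^{-\omega}\qquad(X\geq N_0).\end{equation}
Take $N=\max(N_0^2,\exp(W^3))$.

Let $Y$ be a cell of modulus $m$ at scale $N^k$. Its interval is a difference of two initial intervals, and its congruence condition is an average of linear phases. So \eqref{ap} gives
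\[ \E_{n\in Y}\phi_k''(n)e(P(n))=O(mW^{-\omega})\approx0\]
for all $P$. Thus $\st\phi_k''$ is orthogonal to $\psi(t)\st F$ for all $\psi\in C_c(0,\infty)$ and all structured $F$. It follows that $\E(\st\phi_k''\mid\cB)=0$.

Next let $\chi$ be a standard function which is not aperiodic and has $\chi^k=1$. Let $\psi$ now denote the character in Proposition \ref{mult} (2), and let $\mathcal P$ be the set of primes at which $\chi\neq\psi$. For the moment regard $\omega$ as a large standard integer, so that the modulus of $\psi$ divides $W$. Then $\chi(1+kWu)=1$ unless $1+kWu$ has a prime factor in $\mathcal P$, and such a factor exceeds $\omega$. Hence
\[ \E_{u\leq V}|\chi(1+kWu)-1|\leq2\sum_{p\in\mathcal P,\,p>\omega}\frac1p+\frac{2\pi(1+kWV)}{V},\]
where $\pi$ counts primes. This tends to zero as $\omega\to\infty$, uniformly for integers $V\geq\exp(W^2)$. By dominated convergence and transfer, for our unlimited $\omega$ we have
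\[ \E_{u\leq V}|\phi_k'(1+kWu)-\phi_k'(1)|\approx0\qquad(V\geq\exp(W^2)).\]
Since $\phi_k'(a^kn)=\phi_k'(n)$, we conclude that $\st\phi_k'=\phi_k'(1)\geq\delta$ almost everywhere on $\Omega_k(a)$.
\end{proof}

\begin{proposition}\label{dense}
For every finite nonempty $F\subset\N$ there are a recurrent colour $i$ and a set $K\subset F$ with $|K|\geq\delta|F|/2r$ such that $\{w\geq2:kw\in K\}$ is good for $i$ for each $k\in K$.
\end{proposition}
\begin{proof}
Take $N$ as in Lemma \ref{mean}. By dominated convergence we may choose a standard set $\Phi=\Phi_j$ such that
\begin{equation}\label{fol} |\E_{q\in\Phi}\phi(q^kn)-\phi_k(n)|\leq\int_{\chi^k\neq1}|\E_{q\in\Phi}\chi(q)^k|\,d\sigma\leq\frac\delta2\end{equation}
for all $n$ and all $k\in F$. Let $U_k$ be as in Proposition \ref{schur}. For a smooth $a$ put
\[ V_k=\{n\in\Omega_k(a):q^kn\in U_k\text{ for all }q\in\Phi\}\in\cB.\]
Choose $a$ so divisible that Proposition \ref{schur} applies for every $k\in F$, and that the set of $z\in\Omega_1(a)$ with $z^k\in V_k$ for all $k\in F$ has positive measure. The latter is possible by Lemma \ref{nonempty}.

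Multiplication by $q^k$ is a $\cB$-measurable bijection from $\Omega_k(a)$ to $\Omega_k(qa)$ which preserves null sets. For $n\in\Omega_k(a)$, let $f_k(n)$ be the proportion of $q\in\Phi$ such that $q^kn\in T_{i,k}(qa)$ for some recurrent $i$. Then $f_k$ is $\cB$-measurable. By Lemma \ref{own}, \eqref{vanish} and \eqref{fol}, almost every $n\in V_k$ satisfies
\[ f_k(n)\geq\st\E_{q\in\Phi}\phi(q^kn)\geq\Re\st\phi_k(n)-\delta/2.\]
Taking conditional expectations and using Lemma \ref{mean}, we get $f_k\geq\delta/2$ almost everywhere on $V_k$.

The exceptional set belongs to $\cB$. By Proposition \ref{powers} there is therefore a $z\in\Omega_1(a)$ with $f_k(z^k)\geq\delta/2$ for all $k\in F$. By averaging, there are $q\in\Phi$ and a recurrent $i$ for which
\[ K=\{k\in F:(qz)^k\in T_{i,k}(qa)\}\]
has at least $\delta|F|/2r$ elements. The required property of $K$ follows from the definition of $T_{i,k}(qa)$.
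\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Proposition \ref{dense} with $F=\Phi_j$, obtaining sets $K_j$. Pass to a subsequence along which the recurrent colour $i$ is fixed, and put $A=A_i$.

Let $v_1,\dots,v_s$ be given, and let $\phi'$ be a correlation function obtained from the $K_j$ by Lemma \ref{corr}. Since $i$ is recurrent, there is $w_1\in A\setminus\{1\}$ with $\phi'(w_1^{v_1})>0$. So along a subsequence the sets $K_j\cap w_1^{-v_1}K_j$ have density bounded below in $\Phi_j$. Repeat the argument with these sets and $v_2$, and so on. After $s$ steps we have $w_1,\dots,w_s\in A\setminus\{1\}$, an index $j$ and an integer $k$ such that
\[ k\prod_{l\in I}w_l^{v_l}\in K_j\qquad\text{for all }I\subset\{1,\dots,s\}.\]
The products over nonempty $I$ then form a set which is good for $i$. This is the assertion of the theorem.
\end{proof}

\section{The exponents $2,4,\dots,2^{r-1}$}\label{sec8}

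It remains to prove the second assertion of Theorem \ref{sharp}. In this section $L=x+y$ and $d=r-1$. We assume, for a contradiction, that each equation $x+y=z^{2^l}$, $1\leq l\leq d$, has only finitely many monochromatic solutions. Then no set $\{2^l\}$ with $1\leq l\leq d$ is good for any colour. We also have the following forcing rule.
\begin{itemize}
\item[(F)] Let $g_1,\dots,g_d$ be distinct colours. If $z$ is large and $z^{2^l}\in A_{g_l}+A_{g_l}$ for $l=1,\dots,d$, then $z$ has the one remaining colour.
\end{itemize}
Like Green and Lindqvist, we alternate between taking sumsets and taking roots until all large multiples of some integer have the same colour.

Call a standard $t>0$ \emph{$i$-rich at scale $X$} if there are an open interval $I\ni t$ and a smooth $Q$ with the following property. For every class $\cC$ consisting of multiples of $Q$, almost every $n\in\Omega(\cC,X)$ with position in $I$ lies in $S_i(\cC,X)$. The $i$-rich points form an open set. A point is \emph{rich} if it is $i$-rich for some $i$.

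\begin{lemma}\label{rich}
At every scale $N$, the rich points are dense in some interval $(0,t_0)$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{transfer} with $F=\{2,4,\dots,2^d\}$, and let $J$ be an open interval with closure in $(0,t_0)$. If $z^{2^l}\in T_{g_l,2^l}(a)$ for $1\leq l\leq d$, then the $g_l$ are distinct. Each $S_{i,k}(a)$ is a countable union of sets defined by witnesses. So there are distinct colours $g_l$ and $g_l$-witnesses $G_l$ such that the structured function
\[ H(z)=\prod_{l=1}^dG_l(z^{2^l})\]
has positive standard part on a set of $z\in\Omega_1(a)$ of positive measure with $t(z)\in J$. By (F), every $z\in\Omega(N)$ with $\st H(z)>0$ has the remaining colour, say $i$.

We use the fact that $H$ is a structured function of $z^2$. It implies that there is a class $b\md m$ such that the average of $H$ over the cell defined by $b$ and $J$ has standard part $5\delta>0$, and such that a single expansion
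\[ H(z)=\sum_\nu\alpha_\nu e(P_\nu(z)),\qquad\sum_\nu|\alpha_\nu|=O(1),\]
with even polynomials $P_\nu$, is valid on both classes $\pm b\md m$.

For $C\in\sN$, let $H_C$ be the sum of those terms in which the coefficient of each $z^j$, $j\geq1$, is within $CN^{-j}$ of a multiple of $W^{-C}$. Let $\kappa(C)$ be the sum of the corresponding $|\alpha_\nu|$. This is nondecreasing and limited. By overspill there is an unlimited $C'$ with $\st\kappa(C')=\sup_{C\in\N}\st\kappa(C)$. Put
\[ H^\flat=\Re H_{C'},\qquad H^\sharp=H-H^\flat.\]
Every polynomial $P$ occurring in $H^\sharp$ is wild. As $P$ has no linear term, $P(z)+\theta z$ is wild for all $\theta$. By Lemma \ref{wild},
\begin{equation}\label{unif} \sup_\theta|\E_{z\in Y}H^\sharp(z)e(\theta z)|\approx0\end{equation}
for each cell $Y$ inside either of the classes $\pm b$.

Choose a standard $C$ with $|H_{C'}-H_C|\leq\delta$, and put $Q=mW^C$. By \eqref{unif} with $\theta=0$, we have $\Re H_C\geq3\delta$ at some point of our cell, lying in the class $b'\md Q$, say. On that class $H_C$ is a function of $z/N$ with limited Lipschitz constant on bounded intervals. Since the polynomials are even, it is the same function of $z/N$ on the class $-b'$. Hence there is an open interval $J'\subset J$ such that
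\begin{equation}\label{flat} H^\flat(z)\geq\delta\qquad\text{if }z\equiv\pm b'\md Q\text{ and }t(z)\in\overline{J'}.\end{equation}

Now let $\cC$ be a class $b''\md{m''}$ with $Q\mid b''$ and $Q\mid m''$. Let $Y_1,Y_2$ be the cells with interval $J'$ in the classes $b'$ and $b''-b'$ modulo $m''$. By Lemma \ref{conv},
\[ G=\frac{m''}N(H1_{Y_1})*(H1_{Y_2})\]
is an $i$-witness. By Parseval and \eqref{unif}, replacing each $H$ by $H^\flat$ changes $G$ by an amount with infinitesimal mean square on $\cC$. By \eqref{flat}, the resulting function has positive standard part at every $n\in\cC$ with $t(n)\in J'+J'$. So every point of $J'+J'$ is $i$-rich. Since $J$ was arbitrary, the lemma follows.
\end{proof}

Let $e^\beta$ be a scale. Say that the colour $i$ \emph{covers below $\beta$} if for every standard $K$ there is a smooth $Q$ such that all multiples of $Q$ in $[e^{\beta-K},e^\beta]$ lie in $A_i+A_i$. Say that it \emph{fills below $\beta$} if the same holds with $A_i$ in place of $A_i+A_i$. Both properties survive a limited decrease in $\beta$. Write $\mathcal L(\beta)$ for the statement that there are $d$ distinct colours which cover below $2\beta,4\beta,\dots,2^d\beta$ respectively.

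\begin{lemma}\label{ladder}
For every scale $N$ there is a standard real $e_0$ such that $\mathcal L(2^{d-1}\log N+e_0)$ holds.
\end{lemma}
\begin{proof}
Put $X_j=N^{2^j}$. Call $\xi>0$ \emph{aligned} if $\xi^{2^j}$ is rich at scale $X_j$ for all $0\leq j\leq3d$. By Lemma \ref{rich}, the aligned points are open and dense in some interval $(0,\xi_0)$. We take $\xi_0$ no larger than the $t_0$ given by Proposition \ref{transfer} for $F=\{1,2,4,\dots,2^{3d}\}$, and consider only $\xi<\xi_0$.

Let $\xi$ be aligned. Apply that proposition with $J$ a short interval about $\xi$ and with $a$ very divisible. In view of Proposition \ref{powers}, we obtain $z$ and colours $\gamma_0,\dots,\gamma_{3d}$ such that $z^{2^j}\in T_{\gamma_j,2^j}(a)$, and such that $z^{2^j}\in S_{i,2^j}(a)$ whenever $\xi^{2^j}$ is $i$-rich at scale $X_j$. The first property implies that
\[ z^{2^j}\notin S_{\gamma_{j-l},2^j}(a)\qquad\text{for }1\leq l\leq\min(j,d).\]
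So any $r$ consecutive $\gamma_j$ are distinct. For $j\geq d$ it also follows that $\xi^{2^j}$ is $i$-rich only for $i=\gamma_j$. Denote this unique colour by $g_j(\xi)$. It is locally constant on the aligned points.

Now fix $j$ with $d\leq j\leq2d$. Put $t_1=\xi_0^{2^j}$ and
\[ R_i=\{\xi^{2^j}:\xi\text{ aligned},\ g_j(\xi)=i\}.\]
These are disjoint open sets whose union is dense in $(0,t_1)$. Let $t=\xi^{2^j}\in R_i$, and let $a$ be any sufficiently divisible smooth integer. We have $\cC_{2^l}(-a)=\cC_{2^l}(a)$ for $l\geq1$. By Proposition \ref{powers} with $X_j$ in place of $N$, for either sign, almost every $z\in\Omega(\cC_1(\pm a),X_j)$ with position near $t$ has $z^{2^l}$ in the sumset of colour $g_{j+l}(\xi)$ for $l=1,\dots,d$. By (F), almost all these $z$ have colour $i$.

Given $t,t'\in R_i$, we may thus choose cells $Y_+\subset\cC_1(a)$ about $t$ and $Y_-\subset\cC_1(-a)$ about $t'$, of modulus $Wa$, in which almost every point has colour $i$. The $i$-witness
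\[ \frac{Wa}{X_j}1_{A_i\cap Y_+}*1_{A_i\cap Y_-}\]
has positive standard part at \emph{every} multiple of $Wa$ with position near $t+t'$. In particular $t+t'$ is $i$-rich. If $t+t'<t_1$, the uniqueness proved above shows that $t+t'\in\overline{R_i}$.

Hence each $\overline{R_i}$ is closed under addition, so long as the sum is less than $t_1$. Some $R_i$ contains arbitrarily small points, and is therefore dense in $(0,t_1)$. The other sets $R_{i'}$ are then empty, so $g_j(\xi)=i$ does not depend on $\xi$. As $R_i$ is open and dense, $R_i+R_i\supset(0,t_1)$. By the previous paragraph and compactness, $g_j$ covers below $2^j\log(\xi_0N/2)$. Finally $g_d,\dots,g_{2d-1}$ are distinct, so we may take $e_0=2^{d-1}\log(\xi_0/2)$.
\end{proof}

The number $e_0$ may be very negative, so Lemma \ref{ladder} still allows the colour to change at isolated places. We rule this out using the fact that a sumset reaches further than the set itself. Say that $M$ is \emph{$(Q,\eta)$-pure} if there are distinct colours $g_0,\dots,g_{d-1}$ such that all multiples of $Q$ in
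\begin{equation}\label{pure} [(Me^{-\eta})^{2^l},(Me^\eta)^{2^l}]\end{equation}
have colour $g_l$, for $0\leq l<d$.

\begin{lemma}\label{uniform}
There is a standard $m$ such that for every real $N\geq m$ there are positive integers $J,Q\leq m$ for which $N^{2^{-J}}$ is $(Q,1/m)$-pure.
\end{lemma}
\begin{proof}
By underspill it is enough to prove the conclusion when $m$ and $N$ are unlimited. Choose the unlimited integer $\omega$ so small that $W^\omega\leq\min(m,N)$. Then $N$ is a scale and every smooth integer is at most $m$.

Suppose that $\mathcal L(\beta)$ holds. By (F), the remaining colour fills below $\beta$. Since $e^{1/2}<2$, splitting a multiple of $Q$ into two nearly equal multiples shows that this colour covers below $\beta+\frac12$. In particular $\mathcal L(\beta/2)$ holds. Doing this $d$ times, we find distinct colours which fill below
\begin{equation}\label{fill} \beta,\ \beta/2,\ \dots,\ \beta/2^{d-1}.\end{equation}
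Each covers below the corresponding number plus $\frac12$. Hence $\mathcal L(2^{-d}(\beta+\frac12))$ holds.

Starting from Lemma \ref{ladder} and iterating, we get $\mathcal L(2^{d-1-nd}\log N+e_n)$ for all standard $n$, where $e_{n+1}=2^{-d}(e_n+\frac12)$. This sequence has a positive limit. Take $n\geq1$ with $e_n>0$. Then \eqref{fill} shows that $N^{2^{-nd}}$ is $(Q,2^{1-d}e_n)$-pure for some smooth $Q$.
\end{proof}

We can now finish the proof of Theorem \ref{sharp}, working with standard quantities only. Suppose that $M$ is $(Q,\eta)$-pure and is large in terms of $Q$ and $\eta$. We claim that $\sqrt M$ is $(Q,\eta/4)$-pure. Let $y_l$ be the least multiple of $Q$ with colour $g_l$. It is bounded in terms of $Q$ and the colouring. If $z$ is a multiple of $Q$ within a factor $e^{\eta/4}$ of $\sqrt M$, then $z^{2^{l+1}}-y_l$ lies in the interval \eqref{pure}. Thus $z^{2^{l+1}}\in A_{g_l}+A_{g_l}$ for $0\leq l<d$. By (F), every such $z$ has the remaining colour, and the claim follows.

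Let $m$ be as in Lemma \ref{uniform}, and let $M$ be large. Apply that lemma to $N=M^{2^m}$, and then apply the claim $m-J$ times. We find that all multiples of $m!$ within a factor $\exp(4^{-m}/m)$ of $M$ have the same colour. So any two large consecutive multiples of $m!$ have the same colour, and hence all large multiples do. For every such multiple $z$, the identity $(z^2-z)+z=z^2$ is then a monochromatic solution. This contradicts our assumption and completes the proof. \qed

\end{document}
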